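# The Pre-Exponent of Classical Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the pre-exponent of the weak coupling three-point function of one classical $SU(2)$ operator and two large BPS operators in $\mathcal N=4$ SYM. The missing ingredient was the constant term in the logarithm of the Gaudin norm. We obtain it for any number of cuts, in terms of the periods and branch points of the classical curve. For filling fractions below a threshold independent of the length $L$, and non-resonant lengths of the operators, we prove the formula and show that it begins a complete asymptotic series in $1/L$. The main step is an exact factorization of the Gaudin determinant into eigenvalues of the Baxter operator and a Fredholm determinant.

## 1 Introduction

The three-point function of three large operators behaves like a tunneling amplitude: it is an exponential in the length, multiplied by a prefactor. Gromov, Sever and Vieira [1] computed the exponent at weak coupling when two operators are protected, and left the prefactor open. Kostov [3] extended the exponent to three non-protected operators. It was later obtained from classical integrability and from hexagons, including at strong coupling [4].

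Less is known beyond the exponent. Bettelheim and Kostov [5] found the first correction to the inner product of two Bethe states. A structure constant, however, also contains norms. The formula of [5] involves a logarithm that is not single valued around the cuts when the two states coincide, so it does not give the norm. For the logarithm of the norm, the form $C_1L+\frac12\log L+O(1)$ is reported in [6]. To our knowledge the $O(1)$ term has not been determined, and so neither has the prefactor of the structure constant.

In this paper we determine it for an arbitrary number of cuts. We also prove the expansion to all orders, for a finite range of filling fractions. Section 6 says what lies outside this range.

### 1.1 Formulation of the Problem

We use the setup of [1,2]. The non-protected operator has length $L$ and Bethe roots $u_1,\dots,u_N$, and $L'$ of its fields are contracted with the first protected operator. At tree level

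$$C_{123}^{\circ\bullet\circ}=C_{123}^{\circ\circ\circ}\,\binom LN^{1/2}\binom{L'}N^{-1}r,\qquad r=\frac{\mathcal A}{\mathcal B}.\tag{1.1}$$

The numerator is an overlap with a vacuum descendent,

$$\mathcal A=\sum_{I\subset\{1,\dots,N\}}(-1)^{|I|}\prod_{j\in I}\Big(\frac{u_j-i/2}{u_j+i/2}\Big)^{L'}\prod_{j\in I,\,k\notin I}\frac{u_j-u_k+i}{u_j-u_k}.\tag{1.2}$$

The denominator is the Gaudin norm [7],

$$\mathcal B^2=\prod_{j\ne k}\frac{u_j-u_k+i}{u_j-u_k}\,\det\frac{\partial\Phi_j}{\partial u_k},\qquad \Phi_j=-2L\arctan\frac1{2u_j}+2\sum_{k\ne j}\arctan\frac1{u_j-u_k}.\tag{1.3}$$

The Bethe equations are $e^{i\Phi_j}=1$.

Fix distinct non-zero integers $n_1,\dots,n_K$, and give mode number $n_a$ to $N_a$ of the roots. We write

$$\hbar=\frac1L,\quad x=\hbar u,\quad \alpha_a=\hbar N_a,\quad \alpha=\hbar N,\quad \ell=\hbar L',\quad c_a=\frac1{2\pi n_a}.$$

In the classical limit [8], $L\to\infty$ at fixed $\alpha_a$ and $\ell$, and the roots fill $K$ cuts near the points $x=c_a$. Statements about $\mathcal A$ assume the *non-resonance condition* $n_a\ell\notin\mathbb Z$ for all $a$. We will show that

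$$\mathcal B^2=(2\pi L)^{K/2}\,e^{LS_B+R_B+O(1/L)},\qquad \mathcal A=e^{LS_A+R_A+O(1/L)}.$$

The exponents $S_A,S_B$ are those of [1]. Our goal is $R_A$ and, above all, $R_B$.

Section 2 sets up the $1/L$ expansion. Section 3 treats $\mathcal B$ and section 4 treats $\mathcal A$. The norm requires one Fredholm determinant, which is evaluated in section 5. Section 6 assembles the structure constant. Appendices A and B contain the estimates, and appendix C works out the one-cut solution and several checks.

## 2 The Baxter Equation and the $1/L$ Expansion

### 2.1 Two Determinants

Near $c_a$ we put $z=x-c_a$. The symbol $\oint_a f$ means $\oint f\,dx/2\pi i$ on a small fixed circle enclosing the $a$-th group of roots, and $\oint=\sum_a\oint_a$. The sum of the singular parts of $f$ inside these circles is $P_-f(x)=\oint f(x')/(x-x')$, and $P_+=1-P_-$.

Let $Q=\prod_j(x-x_j)$ and $G=\hbar Q'/Q$. Near $c_a$ define

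$$\vartheta=\frac1\hbar\arctan\frac\hbar{2x}-\pi n_a=\vartheta_0+O(\hbar^2),\qquad \vartheta_0=\frac1{2x}-\pi n_a,$$

$$Y_\pm=e^{\mp i\vartheta}\frac{Q(x\pm i\hbar)}{Q(x)}=\exp\Big(\mp i\vartheta\pm i\int_0^1G(x\pm i\hbar s)\,ds\Big),\qquad T[G]=Y_++Y_-.$$

The residue of $T$ at a root is

$$-i\hbar\,e^{i\vartheta(x_j)}\prod_{k\ne j}\frac{u_j-u_k-i}{u_j-u_k}\,\big(1-e^{i\Phi_j}\big).\tag{2.1}$$

The Bethe equations therefore read

$$P_-T[G]=0.\tag{2.2}$$

This form makes sense for complex $\hbar$, which we allow from now on.

Let $V_Q$ be the space of functions $P/Q$ with $\deg P<N$, and write $\phi^\pm=\phi(x\pm i\hbar)$. Two operators act on $V_Q$:

$$\mathcal L\phi=P_-\big[Y_+(\phi^+-\phi)+Y_-(\phi^--\phi)\big],\qquad \mathcal K\phi=P_-(E\phi^+),$$

$$E=\Big(\frac{x-i\hbar/2}{x+i\hbar/2}\Big)^{\ell/\hbar}\frac{Q(x+i\hbar)}{Q(x)}.$$

Their determinants are the quantities we want:

$$\mathcal B^2=\det\mathcal L,\qquad \mathcal A=\det(1-\mathcal K).\tag{2.3}$$

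Indeed, $\mathcal L\phi$ is the variation of (2.2) under $\delta Q=\phi Q$. Varying (2.1) gives $\det\mathcal L=\mathcal B^2\prod_je^{i\vartheta(x_j)}$. The product of all Bethe equations shows that the last factor is $\pm1$, and it is $+1$ by continuity from $\hbar=0$. The second formula is the representation of [5]. It follows by writing $\mathcal K$ in the basis $1/(x-x_j)$ and applying Cauchy's determinant formula to its principal minors.

We normalize both by their values at vanishing filling:

$$Z_B=\frac{\mathcal B^2}{\prod_aN_a!\,(\hbar/c_a^2)^{N_a}},\qquad Z_A=\frac{\mathcal A}{\prod_a(1-e^{-i\ell/c_a})^{N_a}}.$$

**Proposition 1.** *There are constants $R,\alpha_0,C>0$, depending only on the $n_a$ and $\ell$, with the following property. For all $N_a\ge1$ and all complex $\hbar$ with $0<|\alpha|<\alpha_0$, equation (2.2) has exactly one solution $Q$ with $N_a$ roots in each disc $|x-c_a|<R$. This solution, $Z_A$ and $Z_B$ are holomorphic for $|\alpha|<\alpha_0$. Both $Z$'s equal $1$ at $\hbar=0$ and satisfy $0<|Z|\le C^N$.*

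The proof is in appendix A. For fixed $N_a$ and $\hbar\to0$, the roots approach rescaled Hermite zeros. Hence the factors in (1.2) and (1.3) can be singular only at isolated $\hbar$, where (2.3) defines $\mathcal A$ and $\mathcal B$ by continuity.

### 2.2 The First Two Orders

It is convenient to treat $\alpha_1,\dots,\alpha_K,\hbar$ as independent formal variables. Let $\mathscr H$ consist of power series in these variables whose coefficients are $K$-tuples of meromorphic germs at the $c_a$. Put $\mathscr H_\pm=P_\pm\mathscr H$. We call the term of degree zero the *lowest order*.

Iterating the fixed point form (A.1) of (2.2) gives a unique formal solution $G\in\mathscr H_-$ with $\oint_aG=\alpha_a$ and no lowest order term. The substitution $\alpha_a=\hbar N_a$ turns it into the Taylor series of the true solution.

For any $G$, Taylor expansion of $Y_\pm$ gives

$$t:=e^{\hbar\vartheta'/2}T[G]=\big(2-\hbar(G-\vartheta)'\big)\cos(G-\vartheta)+O(\hbar^2).\tag{2.4}$$

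Write $G=G_0+\hbar G_1+\cdots$ and $t=t_0+\hbar t_1+\cdots$. At $\hbar=0$ the iteration converges for small fillings, and gives the finite gap solution of [8]. We use the following data of that solution:

$$p=G_0-\vartheta_0,\qquad y=2\sin p=w(x)\sqrt{\sigma(x)},\qquad \sigma=\prod_{i=1}^{2K}(x-e_i),\qquad \Omega_{ab}=\oint_a\frac{x^{b-1}}{\sqrt\sigma}.\tag{2.5}$$

Here $t_0=2\cos p$ is regular, and $y^2=4-t_0^2$ has two zeros $e_i$ near each $c_a$. The function $w$ is regular and non-zero there, and $\Omega$ is a $K\times K$ matrix.

At the next order (2.4) gives

$$t_1=-y\,\omega,\qquad \omega=G_1+\frac{y'}{2y}.\tag{2.6}$$

Since $t_1$ is regular, so is $\sqrt\sigma\,\omega$. This yields the known finite size correction [9]

$$G_1=-\frac1{\sqrt\sigma}\Big[P_-\Big(\sqrt\sigma\,\frac{y'}{2y}\Big)+\text{polynomial of degree}<K\Big],\tag{2.7}$$

where the polynomial is fixed by $\oint_aG_1=0$.

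For small positive fillings $t_0\simeq2-\alpha_a/c_a^2-z^2/4c_a^4$. We take the cut $\mathcal C_a$ to be the arc that joins the two branch points through the critical point of $t_0$, along which $t_0$ is real. It is oriented upwards. Integrands on $\mathcal C=\cup_a\mathcal C_a$ are evaluated on its right bank, where $p>0$. The density of [1] is $\rho=p/\pi i$.

### 2.3 From Formal Series to Asymptotics

The next lemma turns formal computations into proofs. It adapts the polynomial method of [10], and is proved in appendix B.

**Lemma 2.** *Let $N_a=jN_a^0$ with $j=1,2,\dots$, and regard $Z$ as a function of $\alpha$ with $Z(0)=1$. Assume that:*

1. *The Taylor series of $\hbar\log Z$ is obtained by substituting $\alpha_a=\hbar N_a$ into one formal power series $\sum_{k\ge0}\hbar^kF_k(\alpha_1,\dots,\alpha_K)$.*
2. *On a bounded simply connected domain $U\ni0$, and for every $j$, the function $Z$ is holomorphic and $0<|Z|\le C^N$.*

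*Then the $F_k$ converge near $\alpha=0$ along this ray of fillings and continue holomorphically to $U$. At each $\alpha\in U\setminus\{0\}$, we have the asymptotic expansion $\log Z\sim\sum_kL^{1-k}F_k$ as $j\to\infty$.*

Proposition 1 supplies the second hypothesis. It remains to verify the first, and to compute $F_0$ and $F_1$.

## 3 Pre-Exponent of the Norm ($\mathcal B$)

The Gaudin matrix has low modes that feel the whole curve, and high modes that feel only the local density. We first separate their contributions exactly, and then take the classical limit. The outcome is (3.8)–(3.9).

### 3.1 An Exact Factorization

Drop the projector from $\mathcal L$ and consider the operator

$$\Lambda\phi=\hbar^{-1}e^{\hbar\vartheta'/2}\big[Y_+(\phi^+-\phi)+Y_-(\phi^--\phi)\big]$$

on $\mathscr H$. It acts separately near each $c_a$. At lowest order it is $2\sin\vartheta_0\,\partial_x=-c_a^{-2}z(1+O(z))\partial_z$.

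To diagonalize it, introduce one more formal variable $\mu$. Near $c_a$, look for a function $\chi$ and a constant $\lambda$ with

$$e^{\hbar\vartheta'/2}\,T[G+\chi]=t+\lambda,\qquad \oint_a\chi=-\mu.\tag{3.1}$$

At each order this says that $2\sin\vartheta_0\,\chi-\lambda$ equals known terms, and the residue condition fixes $\lambda$. The solution is therefore unique. It is divisible by $\mu$, and we write $\lambda=\mu\gamma_a(\mu)$, where $\gamma_a=c_a^{-2}$ at lowest order.

For $\mu=\hbar m$ with integer $m\geq1$, set $\phi_{a,m}=\exp(\hbar^{-1}\int\chi)$ near $c_a$, and zero near the other points. Then (3.1) becomes

$$\Lambda\phi_{a,m}=m\gamma_a(\hbar m)\,\phi_{a,m}.$$

At lowest order $\phi_{a,m}\propto z^{-m}(1+O(z))$. So $P_-$ restricts to an isomorphism $J$ from the completed span $W$ of these functions onto $\mathscr H_-$. Using $P_-=1-P_+$, we have on $W$

$$J^{-1}(P_-\Lambda)J=\Lambda(1-\Gamma),\qquad \Gamma=\Lambda^{-1}J^{-1}P_-\Lambda P_+.\tag{3.2}$$

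The operator $\Gamma$ vanishes at lowest order. Each of its Taylor coefficients has finite rank, because it produces poles of bounded order. Hence

$$\mathcal D=\det\nolimits_W(1-\Gamma)$$

is a well defined power series in $\alpha_a$ and $\hbar$.

Now substitute $\alpha_a=\hbar N_a$. The operator $Q\Lambda Q^{-1}$ has regular coefficients, since $T$ is regular. So $\Lambda$ preserves $Q^{-1}\mathscr H_+$. On the quotient $\mathscr H/Q^{-1}\mathscr H_+$ near $c_a$, its lowest order is triangular, with diagonal entries $m'/c_a^2$ for $m'>N_a$. It follows that $\phi_{a,m}\in Q^{-1}\mathscr H_+$ for $m\le N_a$.

These $N$ eigenfunctions span $J^{-1}V_Q$, as one sees at lowest order. Moreover $\Lambda\mathscr H_+\subset Q^{-1}\mathscr H_+$, so the whole range of $\Gamma$ lies in $J^{-1}V_Q$. The determinant of $1-\Gamma$ on this finite dimensional space is therefore $\mathcal D$.

Finally, the factor $e^{\hbar\vartheta'/2}$ has determinant $e^{-\mathcal E/4}$ on $V_Q$, where $\mathcal E=\oint G/(x^2+\hbar^2/4)$ is $L$ times the energy. The determinant of (3.2) gives

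$$\boxed{\ \mathcal B^2=e^{\mathcal E/4}\;\mathcal D\;\prod_{a=1}^K\prod_{m=1}^{N_a}\hbar m\,\gamma_a(\hbar m)\ }\tag{3.3}$$

as an identity of Taylor series in $\hbar$, for all $N_a$.

The sum $\hbar\sum_{m\le N_a}(\hbar m)^k$ is a polynomial in $\alpha_a$ and $\hbar$, homogeneous of degree $k+1$. Thus (3.3) proves the first hypothesis of Lemma 2 for $Z_B$. Below, $O(\hbar)$ denotes terms that belong to $F_2,F_3,\dots$ or to the remainder in Stirling's formula.

### 3.2 The Product of Eigenvalues

Let $k_\lambda=\arccos\frac{t+\lambda}2$, on the branch that starts as $-\vartheta_0$, and put $I_a(\lambda)=\oint_ak_\lambda$. Inserting (2.4) in (3.1) gives

$$G+\chi-\vartheta=k_\lambda-\frac\hbar2(\log\sin k_\lambda)'+O(\hbar^2).$$

The function $\sin k_\lambda$ winds once around $c_a$. Taking residues gives the Bohr–Sommerfeld rule

$$I_a(\lambda)=\alpha_a-\mu+\frac\hbar2+O(\hbar^2).$$

In particular, at $\hbar=0$ we have $\gamma_a(0)=1/\tau_a$ with $\tau_a=-I_a'(0)=\oint_a1/y$.

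The midpoint form of the Euler–Maclaurin formula and Stirling's formula now give

$$\sum_{m=1}^{N_a}\log\gamma_a(\hbar m)=L\int_0^{I_a(0)}\!\!\log\gamma_a\,d\mu+\tfrac12\log\tau_a+O(\hbar),$$

$$\log(\hbar^{N_a}N_a!)=L\int_0^{I_a(0)}\!\!\log\mu\,d\mu+\tfrac12\log(2\pi L)+O(\hbar).$$

Adding the two,

$$\log\prod_{m=1}^{N_a}\hbar m\gamma_a(\hbar m)=LS_a[t]+\tfrac12\log(2\pi L\tau_a)+O(\hbar),\qquad S_a[t]=\int_0^{I_a(0)}\!\!\log\lambda\,d\mu,\tag{3.4}$$

where $\lambda(\mu)$ solves $I_a(0)-I_a(\lambda)=\mu$.

At this accuracy we may replace $t$ by $t_0+\hbar t_1$. All series then converge, and we can evaluate them at small positive fillings. Write $t=2\cos k$ on the cut of this $t$. Shrinking the contour shows that $I_a(\lambda)$ is the measure, with respect to $dx\,d\kappa/\pi i$, of the region

$$x\in\mathcal C_a,\qquad 0<\kappa<k(x),\qquad 2\cos\kappa-2\cos k(x)>\lambda.$$

Consequently

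$$S_a[t]=\int_{\mathcal C_a}\frac{dx}{\pi i}\int_0^kd\kappa\,\log(2\cos\kappa-2\cos k)=2\int_{\mathcal C_a}\frac{dx}{\pi i}\int_0^kd\kappa\,\log(2\sin\kappa).\tag{3.5}$$

The second step uses $2\cos\kappa-2\cos k=4\sin\frac{k+\kappa}2\sin\frac{k-\kappa}2$.

By (2.6), $k=p+\hbar\omega+\cdots$. The integrand of (3.5) vanishes at the branch points, so their motion does not contribute at first order. Therefore

$$LS_a[t]=LS_a[t_0]+2\int_{\mathcal C_a}\frac{dx}{\pi i}\,\omega\log y+O(\hbar).\tag{3.6}$$

The last integral converges, since $\omega$ has only inverse square root singularities.

### 3.3 The Full Norm

It remains to know $\mathcal D$ at $\hbar=0$. Section 5 proves that

$$\mathcal D_0=|\det\Omega|\;\prod_{i=1}^{2K}|w(e_i)|^{-1/4}\prod_{a=1}^K\tau_a^{-1/2}.\tag{3.7}$$

The periods $\tau_a$ cancel against those in (3.4). Collecting the factors of (3.3), we find $\log\mathcal B^2=LS_B+\frac K2\log(2\pi L)+R_B+O(1/L)$ with

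$$S_B=2\int_{\mathcal C}\frac{dx}{\pi i}\int_0^pd\kappa\,\log(2\sin\kappa),\tag{3.8}$$

$$\boxed{\ R_B=\log|\det\Omega|-\frac14\sum_{i=1}^{2K}\log|w(e_i)|+\frac14\oint\frac{G_0}{x^2}+2\int_{\mathcal C}\frac{dx}{\pi i}\,\omega\log y.\ }\tag{3.9}$$

With $p=\pi i\rho$, equation (3.8) is the result of [1] up to an overall phase of $\mathcal B$. Equation (3.9) is new.

## 4 Pre-Exponent of the Overlap ($\mathcal A$)

The overlap is easier. By non-resonance, $1-E$ does not wind around the cuts, and the problem is of Szegő type. We derive the expansion in a form to which Lemma 2 applies. The double integral that appears was found in [5].

Let $X\phi=E\phi^+$, so that $\mathcal K=P_-XP_-$ on $V_Q$. As a series in an auxiliary parameter $\kappa$,

$$\log\det(1-\kappa\mathcal K)=-\sum_{n\geq1}\frac{\kappa^n}n\operatorname{tr}P_-X^nP_--\sum_{n\geq1}\frac{\kappa^n}n\operatorname{tr}\big[(P_-XP_-)^n-P_-X^nP_-\big].\tag{4.1}$$

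*The first sum.* The product $E_n(x)=\prod_{k=0}^{n-1}E(x+ik\hbar)$ telescopes, and has poles only at the roots. In the basis $1/(x-x_j)$ we get

$$\operatorname{tr}P_-X^nP_-=\frac1{in\hbar}\oint E_n.$$

Now $E_n=E^n+\frac{i\hbar(n-1)}2(E^n)'+O(\hbar^2)$, and the derivative integrates to zero. The first sum is therefore $iL\oint\mathrm{Li}_2(\kappa E)+O(\hbar)$. To expand it further we use

$$\log E=iq+\hbar\big(iG_1-\tfrac12G_0'\big)+O(\hbar^2),\qquad q=G_0-\frac\ell x.$$

*The second sum.* Insert $P_-+P_+$ between the factors of $X^n$. Every term of the bracket then contains $P_-XP_+$. This operator has range in $V_Q$, and its Taylor coefficients have finite rank. The trace may thus be taken over all of $\mathscr H_-$, and it is a power series in $\alpha_a$ and $\hbar$.

At $\hbar=0$, set $h=\log(1-\kappa e^{iq})$, $h_\pm=P_\pm h$ and $\mathsf T(f)=P_-fP_-$. The second sum equals $\operatorname{tr}[\log\mathsf T(e^h)-\mathsf T(h)]$. As in Widom's proof of the Szegő theorem [11], we use $\mathsf T(e^h)=e^{\mathsf T(h_+)}e^{\mathsf T(h_-)}$. The commutator of the two exponents has finite rank coefficients, so all higher commutators are traceless. What remains is

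$$\tfrac12\operatorname{tr}[\mathsf T(h_+),\mathsf T(h_-)]=\tfrac12\oint h_-h'.$$

We have shown that the coefficient of $\hbar^m$ in (4.1) is a polynomial of degree at most $m+1$ in the $N_a$, order by order in $\kappa$. That coefficient is analytic in $\kappa$ near $[0,1]$, because $\kappa e^{-i\ell/c_a}\ne1$ there. The coefficients of a polynomial are fixed linear combinations of finitely many of its values. So polynomiality, and the formulas for the two highest degrees, continue to $\kappa=1$.

This verifies the first hypothesis of Lemma 2 for $Z_A$. With $h=\log(1-e^{iq})$ the result is

$$S_A=i\oint\mathrm{Li}_2(e^{iq}),\qquad R_A=\oint h\Big(G_1+\frac i2G_0'\Big)+\frac12\oint h'\,P_-h.\tag{4.2}$$

Here $S_A$ is the exponent of [1], and the last term is the double integral of [5]. The first term of $R_A$ is needed to express the answer through the classical curve alone.

## 5 Fixing the Fredholm Determinant

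We now prove (3.7). At $\hbar=0$ we have $\Lambda=-y\,\partial_x$, and

$$\phi_{a,m}\propto e^{-m\Theta_a},\qquad \Theta_a=\frac1{\tau_a}\int_{e}^x\frac{dx'}y,$$

where $e$ is an endpoint of $\mathcal C_a$. We will compute the variation of $\mathcal D_0$ under $\delta=\sum_a\alpha_a\partial_{\alpha_a}$, and integrate it.

### 5.1 Four Subspaces

Pass from functions to their derivatives, which are the elements of $\mathscr H$ with vanishing periods $\oint_a$. In this space consider

$$W'=\partial W,\qquad \mathscr H'_-=\partial\mathscr H_-,\qquad \mathsf E=\mathscr H_+,\qquad \mathsf O=\{f:\ \sqrt\sigma f\in\mathscr H_+,\ \textstyle\oint_af=0\}.$$

The condition $P_-\Lambda\phi=0$ is equivalent to $\phi'\in\mathsf O$. Each of $\mathsf E$ and $\mathsf O$ is a complement to both $W'$ and $\mathscr H_-'$, as is clear at lowest order.

Let $j_{\mathsf E},j_{\mathsf O}:\mathscr H'_-\to W'$ be the projections along $\mathsf E$ and $\mathsf O$. Equation (3.2) says that $1-\Gamma$ is conjugate to $j_{\mathsf O}j_{\mathsf E}^{-1}$. Hence

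$$\mathcal D_0=\det\mathcal U,\qquad \mathcal U=j_{\mathsf E}^{-1}j_{\mathsf O}.$$

There is a local coordinate in which three of the four subspaces do not move, namely $\xi=\cosh\Theta_a$. To see that it is regular, write the factor of $\sigma$ belonging to this cut as $\sigma_a=\tilde z^2-\beta_a$, with $\tilde z$ the distance from the midpoint. The condition $\oint_ap=\alpha_a$ gives $\beta_a=-4c_a^2\alpha_a(1+O(\alpha))$.

The difference $1/(\tau_ay)-1/\sqrt{\sigma_a}$ has zero period. It is therefore the derivative of $g\sqrt{\sigma_a}$ for some $g\in\mathscr H_+$. This gives

$$\sqrt{\beta_a}\,\xi=\tilde z\cosh(g\sqrt{\sigma_a})+\sqrt{\sigma_a}\sinh(g\sqrt{\sigma_a}),$$

which is regular in $x$ and in the fillings, with non-zero $x$-derivative. Since $\delta\log\beta_a$ is regular too, the velocity $v=-\delta\xi/\xi'$ belongs to $\mathscr H_+$. The branch points sit at $\xi=\pm1$, so

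$$v(e_i)=\delta e_i,\qquad v'(e_i)=-\delta\log\xi'(e_i).\tag{5.1}$$

On derivatives, the variation at fixed $\xi$ acts as $\nabla f=\delta f+(vf)'$. It preserves $W'$, $\mathsf E$ and $\mathsf O$, because these are defined in terms of $\Theta_a$ alone. The plain variation $\delta$ preserves $\mathscr H'_-$.

Let $\Pi_{\mathsf E}=P_-$ and $\Pi_{\mathsf O}$ be the projectors onto $\mathscr H_-'$ along $\mathsf E$ and $\mathsf O$. Then $j_{\mathsf E}^{-1}\nabla j_{\mathsf E}=\delta+\Pi_{\mathsf E}\,\partial v$, and likewise for $\mathsf O$. It follows that $\delta\mathcal U=\mathcal U\,\Pi_{\mathsf O}\partial v-\Pi_{\mathsf E}\partial v\,\mathcal U$. Since $\mathcal U-1$ has finite rank coefficients, conjugation by $\mathcal U$ does not change the trace, and

$$\delta\log\mathcal D_0=\operatorname{tr}\big[(\Pi_{\mathsf O}-\Pi_{\mathsf E})\,\partial v\big].\tag{5.2}$$

### 5.2 The Trace

Let $\varpi_a$ be the polynomials of degree less than $K$ with $\oint_b\varpi_a/\sqrt\sigma=\delta_{ab}$. Then

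$$\Pi_{\mathsf O}f=\frac{P_-(\sqrt\sigma f)}{\sqrt\sigma}-\sum_a\frac{\varpi_a}{\sqrt\sigma}\oint_a\frac{P_-(\sqrt\sigma f)}{\sqrt\sigma}.$$

The difference $\Pi_{\mathsf O}-\Pi_{\mathsf E}$ has the non-singular kernel

$$\mathsf k(x,x')=\frac{\sqrt{\sigma(x')/\sigma(x)}-1}{x-x'}-\sum_a\varpi_a(x)\sqrt{\frac{\sigma(x')}{\sigma(x)}}\;r_a(x').$$

Here $r_a(x')=\oint_a[(x''-x')\sqrt{\sigma(x'')}]^{-1}$ is integrated over $x''$ on a contour outside that of $x'$, so it is regular.

Integrating by parts, the trace (5.2) is $-\oint v\,\partial_{x'}\mathsf k|_{x'=x}$. The first part of the kernel contributes

$$\oint v\,\frac{(\sqrt\sigma)''}{2\sqrt\sigma}=-\frac18\sum_iv'(e_i)+\frac14\sum_{i<j}\frac{v(e_i)-v(e_j)}{e_i-e_j}.$$

The second part contributes $\frac12\sum_{i,a}v(e_i)\varpi_a(e_i)r_a(e_i)$. This is $\delta\log\det\Omega$, because

$$\frac{\partial\log\det\Omega}{\partial e_i}=\frac12\sum_a\oint_a\frac{\varpi_a(x)}{(x-e_i)\sqrt\sigma}=\frac12\sum_a\varpi_a(e_i)\,r_a(e_i).$$

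In the last step we dropped the trace of the map $\varpi\mapsto(\varpi(x)-\varpi(e_i))/(x-e_i)$. This map lowers the degree, so its trace is zero.

Using (5.1), we conclude that

$$\delta\log\mathcal D_0=\delta\log\Big[\det\Omega\ \prod_{i<j}(e_i-e_j)^{1/4}\prod_i\xi'(e_i)^{1/8}\Big].\tag{5.3}$$

The bracket is the inverse square of the correlator of $2K$ twist fields of a free boson [12], written in the coordinates $\xi$.

Expanding $\Theta_a$ at a branch point gives $\xi'(e_i)=\pm2/[\tau_a^2\,w(e_i)^2\,\sigma'(e_i)]$. Since $\prod_i\sigma'(e_i)=\pm\prod_{i<j}(e_i-e_j)^2$, the differences of branch points cancel in (5.3). This proves (3.7) up to a constant.

At zero filling, put $\Delta=\prod_{a<b}|c_a-c_b|$. Then $|\det\Omega|=1/\Delta$, $\tau_a=c_a^2$ and $\prod_i|w(e_i)|=\Delta^{-4}\prod_ac_a^{-4}$. Both sides of (3.7) equal one, which fixes the constant.

## 6 Classical Tunneling at One Loop and Conclusions

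### 6.1 Main Result

Proposition 1 and Lemma 2, together with (3.9) and (4.2), prove the following statement.

**Theorem.** *Fix distinct non-zero mode numbers $n_1,\dots,n_K$ and a rational $\ell\in(0,1)$ with $n_a\ell\notin\mathbb Z$. There is an $\alpha_*>0$ such that the following holds for all positive rational fillings with $\sum_a\alpha_a<\alpha_*$. Let $L\to\infty$ through values for which $N_a=\alpha_aL$ and $L'=\ell L$ are integers. For the $K$-cut state of Proposition 1,*

$$r\sim\frac{e^{L(S_A-S_B/2)}}{(2\pi L)^{K/4}}\;\frac{\prod_i|w(e_i)|^{1/8}}{|\det\Omega|^{1/2}}\;\exp\Big[R_A-\frac18\oint\frac{G_0}{x^2}-\int_{\mathcal C}\frac{dx}{\pi i}\,\omega\log y\Big]\Big(1+\sum_{k\ge1}\frac{\mathsf r_k}{L^k}\Big),\tag{6.1}$$

*where the series is asymptotic and the $\mathsf r_k$ do not depend on $L$. The quantities $\mathcal A$ and $\mathcal B$ have such expansions separately. The one for $\mathcal B$ does not involve $\ell$ and needs no non-resonance condition.*

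Apart from the higher corrections $\mathsf r_k$, every ingredient of (6.1) is explicit in the classical curve. The functions $y,w$ and the matrix $\Omega$ are defined in (2.5), the function $\omega$ in (2.6)–(2.7), and $S_B,S_A,R_A$ in (3.8) and (4.2). The theorem includes the zero momentum states of the gauge theory. For example, the folded string has $n_1=-n_2$, $\alpha_1=\alpha_2$ and branch points $\pm e,\pm\bar e$ with $\mathrm{Re}\,e>0$. Its period determinant is $|\det\Omega|^{-1}=2\,\mathrm{agm}(\mathrm{Re}\,e,|e|)$.

### 6.2 Conclusions and Speculations

- **What is not proved.** Our threshold $\alpha_*$ is not optimized. By Lemma 2, the analytically continued expansion remains valid in any simply connected domain of fillings where the $Z$'s stay holomorphic, zero free and exponentially bounded. We have not determined the largest such domain. For one cut, the prefactor of the norm diverges exactly when the density reaches one (appendix C), which is where condensates begin to form [13]. We expect (3.9) to hold up to that point. The overlap at resonance is not covered.

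- **Other correlators.** The same norm appears once for each non-protected operator in every $SU(2)$ structure constant, so (3.9) applies there unchanged. Since $\hbar$ may be negative, Proposition 1 and Lemma 2 also cover $SL(2)$ Bethe states with small fillings.

- **Matrix models.** Period determinants, the values $w(e_i)$ and a term quadratic in $\log y$ are familiar from the subleading free energies of $\beta$-ensembles [14]. In (3.9), $2\sin p$ plays the role that the eigenvalue density plays there.

- **Strong coupling.** The twist field correlator in (5.3) depends only on the curve and on local coordinates at its branch points. It is tempting to look for it in the one-loop normalization of classical string vertex operators. We have no derivation of this.

## Appendix A. Uniform Control of the Roots

We prove Proposition 1. Constants below do not depend on the $N_a$.

**A contraction.** Choose $R$ so that the discs $|z|\le4R$ are disjoint, avoid $x=0$, and contain no zero of $\sin\vartheta_0$ other than $c_a$. For Laurent series we use the submultiplicative norm $\|f\|_s=\sum_k|f_k|s^k$.

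For a sum $G=\sum_aG^{[a]}$ of singular parts, put $\|G\|_s=\sum_a\|G^{[a]}\|_s$. This also bounds its Laurent series on each circle $|z|=s\le3R$. Convexity of $s\mapsto\|G\|_s$ gives

$$\|G(\cdot+\epsilon)-G\|_s\le\frac{|\epsilon|}{d}\|G\|_{s-d}\qquad\text{for }|\epsilon|\le d.$$

Write $T[G]=2\cos\vartheta+2G\sin\vartheta_0+\mathcal M[G]$. Multiply (2.2) by the regular non-vanishing function $z/2\sin\vartheta_0$, and take the singular part at $c_a$. This gives the equivalent equation $G=\Psi[G]$, where

$$\Psi[G]^{[a]}=\frac{\alpha_a}z-\frac1z\Big(\frac{z\,\mathcal M[G]}{2\sin\vartheta_0}\Big)^{[a]}.\tag{A.1}$$

The derivative of $\mathcal M$ in a direction $f$ is

$$iY_+\int_0^1f(x+i\hbar s)\,ds-iY_-\int_0^1f(x-i\hbar s)\,ds-2f\sin\vartheta_0.$$

It vanishes when $G=0$ and $\hbar=0$.

Put $s_0=R/300$ and $d=s_0/N$, so that $|\hbar|/d=|\alpha|/s_0$. Suppose $G$ and $\tilde G$ have norm at most $2|\alpha|/s_0$ at radius $s-d$, with $s_0+d\le s\le3R$. The formula for the derivative and the shift estimate give

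$$\|\Psi[G]-\Psi[\tilde G]\|_s\le\varepsilon\,\|G-\tilde G\|_{s-d},\qquad \varepsilon=C|\alpha|.\tag{A.2}$$

We choose $\alpha_0$ so that $\varepsilon\le1/450$. At $\hbar=0$, with independent small $\alpha_a$, there are no shifts and no radius is lost. This gives the convergence of $G_0$ used in section 2.2.

**The roots stay inside.** Suppose a solution has its roots in the closed discs $|z|\le R$. Then $\|G\|_{2R}\le|\alpha|/R$.

Start from $G^{(0)}=\Psi[0]$ and iterate $\Psi$ exactly $N$ times. Apply (A.2) on the radii $s_0+jd$ to bound the iterates, and on the radii $2R+jd$ to compare them with $G$. We obtain

$$\|G^{(N)}\|_{2s_0}\le2|\alpha|/s_0,\qquad \|G-G^{(N)}\|_{3R}\le\varepsilon^N|\alpha|/R.$$

Let $\mathsf p_k=\sum_jz_j^k$ be the power sums of one group of roots. Since $\hbar\mathsf p_k$ is a Laurent coefficient of $G$, for $1\le k\le N$ we get

$$|\mathsf p_k|\le4N(2s_0)^k+3N\varepsilon^N(3R)^k\le N\varrho^k,\qquad \varrho=14s_0.$$

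Such a bound confines the roots, as in Buchholtz's inequality [15]. The polynomial $\prod_j(1-z_j\zeta)$ is the degree $N$ Taylor polynomial of $F(\zeta)=\exp(-\sum_{k\le N}\mathsf p_k\zeta^k/k)$. On $|\zeta|=1/2\varrho$ we have $|F|\le2^N$. So for $|\zeta|\le1/8\varrho$ the Taylor remainder is less than $2^{-N}$, whereas $|F|\ge(7/8)^N$. The polynomial has no zero there. Hence $|z_j|<8\varrho<R/2$.

**The linearization is invertible.** A singular part of $\phi\in V_Q$ is a polynomial divided by $Q_a$, the factor of $Q$ for that group. We have $\|Q_a\|_{3R}\le(4R)^{N_a}$ and $\|1/Q_a\|_{2R}\le R^{-N_a}$. Therefore

$$\|\phi\|_{2R}\le4^N\|\phi\|_{3R},\qquad \|\phi'\|_{2R}\le16^N\|\phi'\|_{3R}.$$

The logarithm of the norm is convex in $\log s$, so

$$\|\phi\|_{3R-R/N}\le4\|\phi\|_{3R},\qquad \|\phi'\|_{3R-R/N}\le16\|\phi'\|_{3R}.\tag{A.3}$$

If $\mathcal L\phi=0$, then $\phi'$ is fixed by the derivative of $\Psi$. Equations (A.2) and (A.3) give $\|\phi'\|_{3R}\le16\varepsilon\|\phi'\|_{3R}$, and so $\phi=0$.

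**Existence and uniqueness.** The equation $\hbar^{-1}QP_-T=0$ is holomorphic in $\hbar$ and in the coefficients of the $Q_a$. At $\hbar=0$ it forces $\sin\vartheta_0(x_j)=0$, so $Q_a=z^{N_a}$. At that point $\mathcal L/\hbar$ is triangular, with diagonal entries $m/c_a^2$ for $1\le m\le N_a$.

We have shown that solutions are non-degenerate and cannot approach the boundary of the discs. They therefore form a covering of the disc $|\alpha|<\alpha_0$. This covering has one sheet, since it has one point above $\alpha=0$.

**The bounds.** By (A.3) and the shift estimate, $\|\phi^\pm-\phi\|_{3R}\le C|\alpha|\,\|\phi\|_{3R}$ on $V_Q$. Thus $|\det\mathcal L|\le(C|\hbar|N)^N$. Together with $\prod_aN_a!\ge(N/eK)^N$, this gives $0<|Z_B|\le C^N$. For real $\hbar>0$ the solution is self-conjugate by uniqueness, so $Z_B$ is real and hence positive.

Similarly, $\mathcal K$ differs from the operator that multiplies the $a$-th singular part by $e^{-i\ell/c_a}$ by at most $C'R+C|\alpha|$ in norm. Here $C'$ does not depend on $R$. Choose first $R$ and then $\alpha_0$ small. By non-resonance $1-\mathcal K$ is then invertible and bounded, so $0<|Z_A|\le C^N$. ∎

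## Appendix B. The Polynomial Method

We prove Lemma 2. By the first hypothesis,

$$j^{-1}\log Z=\sum_{m\ge1}\alpha^m\,\pi_m(1/j),$$

where $\pi_m$ is a polynomial of degree at most $d=m+1$. This property survives a conformal change of the variable $\alpha$ that fixes the origin. We may therefore take $U$ to be the unit disc.

The real part of the left side is bounded above uniformly in $j$. Carathéodory's inequality then gives $|\pi_m(1/j)|\le B$ for all $m$ and $j$.

Put $\epsilon=1/4d^2$, and let $\|\cdot\|$ be the maximum on $[0,\epsilon]$. Markov's inequality states that $\|\pi'\|\le2d^2\|\pi\|/\epsilon$ for polynomials of degree at most $d$. The points $1/j$ have gaps at most $\epsilon^2$ in this interval. Hence $\|\pi_m\|\le B+\frac12\|\pi_m\|$, and

$$\|\pi_m^{(k)}\|\le2B(8d^4)^k.$$

For $1/j\le\epsilon$, the Taylor remainder of $\pi_m(1/j)$ after $n$ terms is at most $C_n(d^4/j)^n$. For $1/j>\epsilon$ we have $d^4/j\ge1$, and the same bound follows by estimating each term separately.

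Now multiply by $|\alpha|^m$ and sum over $m$. For $|\alpha|<1$, every coefficient of $j^{-k}$ converges, and the remainder is $O(j^{-n})$. ∎

## Appendix C. One Cut and Some Checks

**Closed form.** For $K=1$ and $n>0$, the solution is [8]

$$\sigma=x^2-2(1-2\alpha)cx+c^2,\qquad p=\frac{\sqrt\sigma}{2cx},\qquad w=\frac1{cx}\,\frac{\sin p}p.$$

Put $b=2\pi n\sqrt{\alpha(1-\alpha)}$. Then $\Omega=1$, $\oint G_0/x^2=b^2$, $w(e_1)w(e_2)=c^{-4}$ and $|e_1-e_2|=4c\sqrt{\alpha(1-\alpha)}$.

On the segment joining the branch points, write $x=\frac12(e_1+e_2)+\frac12(e_1-e_2)\cos\varphi$ and $\log w=\sum_{j\geq0}w_j\cos j\varphi$. Equations (2.6)–(2.7) give

$$\frac{\omega\,dx}{\pi i}=\frac{d\varphi}{2\pi}\Big(1+\sum_jjw_j\cos j\varphi\Big).$$

Substituting in (3.9),

$$R_B=\log\frac{|e_1-e_2|}4+2w_0+\frac12\sum_jjw_j^2-\frac34\log\big[w(e_1)w(e_2)\big]+\frac{b^2}4.$$

Now change to the angle $\theta$ defined by $c/x=1-2\alpha+2i\sqrt{\alpha(1-\alpha)}\cos\theta$, in which $p=b\sin\theta$. This is a Möbius transformation, and it leaves the Dirichlet form $\sum_jjw_j^2$ invariant. With $\varsigma=-i\sqrt{\alpha/(1-\alpha)}$, the $\varphi$-average of $\cos j\theta$ is $\varsigma^j$, and

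$$\log\frac cx=\log(1-\alpha)-2\sum_{j\ge1}\frac{\varsigma^j}j\cos j\theta.$$

Writing $\log(\sin p/p)=\sum_jg_j\cos j\theta$ and completing the square, we find

$$R_B=\tfrac12\log[\alpha(1-\alpha)]+\frac{b^2}4+2g_0+\frac12\sum_jjg_j^2.$$

The product formula for the sine gives the $g_j$ explicitly, and we arrive at

$$\mathcal B^2\simeq\frac{\sqrt{2\pi N(1-\alpha)}\;e^{LS_B+b^2/4}}{\prod_{k\ge1}(1+\nu_k)^4\prod_{k,l\ge1}(1-\nu_k\nu_l)^4},\qquad \nu_k=\frac{k-\sqrt{k^2-b^2/\pi^2}}{k+\sqrt{k^2-b^2/\pi^2}}.\tag{C.1}$$

The prefactor diverges at $b=\pi$, where the maximal density $b/\pi$ reaches one.

**One and two magnons.** Polynomiality in $N$ lets us test (C.1) on very small states. Put $\varkappa=(2\pi n)^2$. Expansion in the filling gives

$$S_B=\alpha\log(\varkappa\alpha)+(1-\alpha)\log(1-\alpha)-\frac{\varkappa\alpha^2}{12}-\frac{\varkappa^2\alpha^3}{720}+O(\alpha^4),$$

$$R_B=\tfrac12\log[\alpha(1-\alpha)]+\frac{b^2}{12}+\frac{b^4}{360}+O(b^6).$$

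These predict, for every fixed $N$,

$$\log\Big[\binom LN\frac{\mathcal B^2}{\varkappa^N}\Big]=-\frac{\varkappa N(N-1)}{12L}-\frac1{L^2}\Big[\frac{\varkappa^2N^3}{720}+\Big(\frac\varkappa{12}-\frac{\varkappa^2}{360}\Big)N^2+C_0N\Big]+O(L^{-3}).\tag{C.2}$$

Only the constant $C_0$ belongs to the next order.

For $N=1$ we have exactly $\mathcal B^2=4L\sin^2(\pi n/L)$. This confirms the $1/L$ term of (C.2) and fixes $C_0=\varkappa^2/720$.

For $N=2$, take momenta $k\pm iv$ with $k=2\pi n/L$, and put $\mathsf t=\tanh(vL/2)$. The Bethe equation and (1.3) become

$$\cos k=\cosh v-\mathsf t\sinh v,\qquad \mathcal B^2=\mathsf t^2\big[4L^2(1-\mathsf t^2)\sinh^2v+8L(1-\cos k\cosh v)\big].$$

Expanding these in $1/L$, the left side of (C.2) is

$$-\frac\varkappa{6L}-\frac1{L^2}\Big(\frac\varkappa3+\frac{\varkappa^2}{360}\Big)+O(L^{-3}).$$

This agrees with the right side, which has no free parameter left.

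**Closing a cut.** In a two-cut state let $\alpha_2\to0$, so that $\sigma\to\sigma_1(x)(x-e)^2$. Compare the terms of (3.9) with their one-cut values:

- The period determinant adds $-\frac12\log|\sigma_1(e)|$.
- The sum over branch points adds $\frac12\log|\sigma_1(e)|-\frac12\log y'(e)$.
- The integral over the small cut adds $\frac12\log[\alpha_2\,y'(e)]$.

The total is $\frac12\log\alpha_2$. With the extra $\frac12\log(2\pi L)$, this is exactly the Stirling factor $\sqrt{2\pi N_2}$ of $N_2!$, as required.
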